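\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PromiseSPNE}[1]{\textsc{PromiseRoundRobinSPNE}\ensuremath{_{#1}}}
\newcommand{\OXS}{\ensuremath{\mathit{OXS}}\xspace}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\bsigma}{\boldsymbol{\sigma}}

\title{Hardness of Round-Robin Equilibria:\\ A Short Proof with One Non-Additive Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online round-robin, agents take turns choosing indivisible goods and observe all earlier choices. Goldberg, Hollender and Tyrovolas proved that finding a subgame perfect Nash equilibrium (SPNE) of this game is \PSPACE-hard for one submodular and one additive agent. By a separate and much longer argument, they proved it \NP-hard for eleven \OXS agents. We derive both theorems from one short reduction. Instead of describing equilibrium play, we show that the winner of a quantified formula game secures a target utility by picking greedily. The reduction also gives a stronger result: for every fixed number $k \geq 2$ of agents, the problem is \PSPACE-hard when one agent is \OXS and all the others are additive.
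\end{abstract}

\section{Introduction}

Taking turns is one of the most familiar ways to share out indivisible goods. An agent who knows what the others want may do better by postponing a favourite item and taking a contested one first. When picks are public, as in a sports draft, the natural prediction for such behaviour is a subgame perfect Nash equilibrium (SPNE).

For two additive agents, an SPNE is easy to compute \citep{kohler1971}. \citet{goldberg2026} recently showed that this changes once utilities have diminishing returns. They prove two hardness theorems. The first is \PSPACE-hardness for two agents, one submodular and one additive. The second is \NP-hardness for eleven agents whose utilities lie in the smaller class \OXS. This paper gives a simpler proof of both.

\subsection{Our Contributions}

We use a single construction. Agent $B$ is additive. Agent $A$ has the same utility as $B$, plus a small bonus for the clauses of a formula that her items serve. Each agent has a target utility, and no allocation meets both targets. It is therefore enough to give the winner of the formula game one deviation that meets its target, and a greedy deviation does so (Lemma~\ref{lem:winner}).

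If the bonus counts the clauses that $A$ covers, her utility is submodular, and we obtain the first theorem (Theorem~\ref{thm:submodular}). If the bonus is the size of a maximum matching between her items and the clauses, her utility is \OXS. A one-line change to the formula makes the same argument work for this bonus. We obtain \PSPACE-hardness for one \OXS agent and any fixed positive number of additive agents (Theorem~\ref{thm:oxs}), which contains the second theorem.

The earlier proof for submodular utilities defines a marginal utility in four cases, verifies submodularity case by case, and describes the order of picks in every equilibrium. The earlier proof for \OXS utilities uses two kinds of three-agent gadget, a case analysis of the occurrences of each variable, and a graph colouring lemma. We need none of these steps. The only hardness result that we assume is that of quantified Boolean formulas.

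\subsection{Related Work}

\citet{kohler1971} solve the game for two additive agents, and \citet{kalinowski2013} prove \PSPACE-hardness of sequential allocation when the number of additive agents is part of the input. \citet{walsh2020} lists the case of a fixed number of at least three additive agents as open. Our results do not settle it.

The closest work is that of \citet{goldberg2026}, and we keep two ideas from their submodular reduction. One is to represent a variable by two literal items and a buffer item. The other is to end with two items, so that $A$'s last choice depends on the formula and gives the additive agent a reason to falsify it. The clause bonus, the analysis by incompatible targets, and the passage to \OXS utilities are what we add.

Three further ingredients are classical. The guarantee of a greedy picker is folklore. Letting the universal player name a clause to be checked is familiar from the reduction to Generalised Geography \citep{schaefer1978}. Matchings between clauses and variables appear, for example, in \citet{tovey1984}.

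\section{Preliminaries}

An instance has $k$ agents and a finite set $M$ of items. Each agent $I$ has a monotone utility function $u_I \colon 2^M \to \mathbb{Q}_{\geq 0}$ with $u_I(\varnothing)=0$. We abbreviate $S \cup \{e\}$ to $S+e$ and $u_I(\{e\})$ to $u_I(e)$.

\paragraph{Round-robin.}
The agents move in a fixed cyclic order. In each \emph{turn}, one agent takes one available item, and the game ends when none is left. A \emph{state} records whose turn it is and who holds which items. A \emph{strategy} prescribes a pick in every state where the agent moves. We write $u_I(\bsigma)$ for the utility of $I$'s final bundle under the strategy profile $\bsigma$.

\begin{definition}[SPNE]
A profile $\bsigma$ is an \emph{SPNE} if there is no state from which some agent can strictly gain by changing only its own strategy.
\end{definition}

An SPNE always exists, by backward induction.

\paragraph{Utility hierarchy.}
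A utility $u$ is \emph{additive} if $u(S)=\sum_{e\in S}u(e)$ for all $S$. It is \emph{submodular} if $u(S+e)-u(S) \geq u(T+e)-u(T)$ whenever $S \subseteq T$ and $e \notin T$.

\begin{definition}[\OXS]
A utility $u$ is \OXS if there are finitely many \emph{positions}, and a non-negative weight for each item in each position, such that $u(S)$ is the maximum weight of a matching between the items of $S$ and the positions.
\end{definition}

Equivalently, $u(S)$ is the best way to split $S$ among unit-demand functions, one for each position. Additive utilities are \OXS, and \OXS utilities are submodular \citep{lehmann2006}.

\paragraph{Quantified formulas.}
Consider a formula
\begin{equation}\label{eq:qbf}
\varphi = \exists x_1 \forall x_2 \cdots \exists x_{n-1} \forall x_n \, \psi,
\end{equation}
where $n$ is even and $\psi$ is a conjunction of $m \geq 1$ clauses $C_1,\ldots,C_m$. Deciding whether $\varphi$ is true is \PSPACE-complete \citep{stockmeyer1973,stockmeyer1976}. In the \emph{formula game}, the variables are set in order, the odd ones by $A$ and the even ones by $B$. Player $A$ wins if $\psi$ is satisfied, and $B$ wins otherwise. Then $A$ has a winning strategy if $\varphi$ is true, and $B$ has one if $\varphi$ is false.

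\section{Hardness for Submodular Utility Functions}

We prove hardness for the same promise problem as \citet{goldberg2026}.

\begin{definition}
Fix $k \geq 2$. An input to \PromiseSPNE{k} consists of a round-robin instance with $k$ agents whose utilities are given by Boolean circuits, an agent $I$, and a threshold $v$. It is promised that $u_I(\bsigma) \geq v$ holds either for every SPNE $\bsigma$ or for none. The task is to decide which.
\end{definition}

The outcome of any one SPNE determines the answer, so hardness carries over to finding an SPNE.

\begin{theorem}[\PSPACE-hardness for submodular utilities]\label{thm:submodular}
\PromiseSPNE{2} is \PSPACE-hard, even when one agent is submodular and the other is additive.
\end{theorem}

Given $\varphi$ as in \eqref{eq:qbf}, we build an instance with agents $A$ and $B$, where $A$ moves first. For each variable $x_i$ there is a \emph{block} of three items: the literals $x_i$ and $\overline{x}_i$, and a buffer $g_i$. There are two further items, a \emph{prize} $p$ and a \emph{joker} $z$. Thus $|M| = 3n+2$.

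Agent $B$ is additive, with the utilities in Table~\ref{tab:values}. The \emph{value} of an item always means its utility to $B$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Item & $x_i,\ \overline{x}_i$ & $g_i$ & $p$ & $z$ \\ \midrule
Value & $(2n-2i+2)K$ & $(2n-2i+1)K$ & $1$ & $0$ \\ \midrule
Rank by value & $3i-2,\ 3i-1$ & $3i$ & $3n+1$ & $3n+2$ \\ \bottomrule
\end{tabular}
\caption{The items and their values, where $K=2m+1$.}
\label{tab:values}
\end{table}

The utility of agent $A$ is
\[
u_A(S) = u_B(S) + 2f(S),
\]
where $f$ is a score in the following sense.

\begin{definition}\label{def:score}
A \emph{score} is a monotone function $f \colon 2^M \to \{0,\ldots,m\}$ with $f(\varnothing)=0$ that has two properties for every $S \subseteq M \setminus \{p,z\}$ containing exactly one literal of each variable:
\begin{enumerate}
\item[(i)] if making the literals in $S$ true satisfies $\psi$, then $f(S)=m$;
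\item[(ii)] otherwise, $f(S+z) > f(S+p)$.
\end{enumerate}
\end{definition}

Let $w_1 \geq \cdots \geq w_{3n+2}$ be the values of the items in sorted order. Agent $A$ has the odd turns and $B$ has the even turns. We define their \emph{shares} and \emph{targets} by
\[
s_A = \sum_{t \text{ odd}} w_t, \qquad s_B = \sum_{t \text{ even}} w_t, \qquad T_A = s_A + 2m, \qquad T_B = s_B + 1.
\]
No allocation meets both targets, because for every $S \subseteq M$,
\begin{equation}\label{eq:targets}
u_A(S) + u_B(M \setminus S) = s_A + s_B + 2f(S) < T_A + T_B.
\end{equation}

\begin{lemma}\label{lem:winner}
Let $f$ be any score, and let $W \in \{A,B\}$ have a winning strategy in the formula game. Then $u_W(\bsigma) \geq T_W$ for every SPNE $\bsigma$.
\end{lemma}

\begin{proof}
It suffices to give a deviation that earns $W$ at least $T_W$ while the opponent follows $\bsigma$.

Agent $W$ always takes an available item of largest value, and breaks ties as follows. We regard the literals held by $A$ as true. Note that turn $3i-2$ belongs to the player who sets $x_i$ in the formula game. Suppose that $W$ faces the tie between $x_i$ and $\overline{x}_i$ in that turn, and that $A$ holds exactly one literal of each earlier variable. Then $W$ sets $x_i$ according to its winning strategy: $A$ would take the literal that is to be true, and $B$ the literal that is to be false. All other ties are broken arbitrarily.

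Only $t-1$ items are gone before turn $t$, so a pick of $W$ in turn $t$ has value at least $w_t$. Hence $W$ collects total value at least $s_W$. If a pick of $W$ in some turn $t \leq 3n+1$ has value more than $w_t$, then by Table~\ref{tab:values} the excess is at least $K-1=2m$, and $W$ meets its target. We may therefore assume that
\begin{equation}\label{eq:tight}
\text{in each turn $t \leq 3n+1$ of $W$, the largest available value is exactly $w_t$.}
\end{equation}

We claim that block $i$ is taken in turns $3i-2$, $3i-1$ and $3i$, with one literal going to each agent. Assume this for all earlier blocks, so that block $i$ is untouched before turn $3i-2$. There are two cases.
\begin{itemize}
\item \emph{$W$ has turns $3i-2$ and $3i$.} In turn $3i-2$ it takes the literal given by its winning strategy. By \eqref{eq:tight}, the other literal is gone before turn $3i$, so the opponent took it. Then $W$ takes $g_i$.
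\item \emph{$W$ has turns $3i-1$ and $3i+1$.} In turn $3i-1$ it takes a literal of block $i$, since at least one is left. By \eqref{eq:tight}, the whole block is gone before turn $3i+1$, so the opponent took the other literal and $g_i$.
\end{itemize}
This proves the claim.

Let $S$ be the bundle of $A$ after turn $3n$. Its literals record a play of the formula game in which $W$ followed its winning strategy. If $W=A$, they satisfy $\psi$. Then $f(S)=m$ by (i), and $A$ ends with at least $s_A+2m$.

If $W=B$, they falsify $\psi$. In turn $3n+1$, which is her last, $A$ chooses between $p$ and $z$. By (ii),
\[
u_A(S+z)-u_A(S+p) = 2\bigl(f(S+z)-f(S+p)\bigr)-1 > 0.
\]
As $\bsigma$ is subgame perfect, she takes $z$. So $B$'s last item is $p$, of value $w_{3n+2}+1$, and he ends with at least $s_B+1$.
\end{proof}

Lemma~\ref{lem:winner} and \eqref{eq:targets} show that, for any score,
\begin{equation}\label{eq:gap}
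\text{every SPNE $\bsigma$ has } \quad
\begin{cases}
u_A(\bsigma) \geq T_A & \text{if $\varphi$ is true,}\\
u_A(\bsigma) < T_A & \text{if $\varphi$ is false.}
\end{cases}
\end{equation}
It remains to choose the score. We say that a literal \emph{serves} the clauses in which it occurs, and that the joker serves every clause. The buffers and the prize serve none.

\begin{proof}[Proof of Theorem~\ref{thm:submodular}]
Let $f(S)$ be the number of clauses served by at least one item of $S$. Property (i) is immediate. In case (ii), $f(S+p)=f(S)<m=f(S+z)$. The function $f$ is submodular, since enlarging a bundle can only shrink the set of clauses that an extra item newly serves. Hence $u_A=u_B+2f$ is submodular. Circuits for both utilities can be built in polynomial time. By \eqref{eq:gap}, the instance with agent $A$ and threshold $T_A$ satisfies the promise, and its answer is the truth value of $\varphi$.
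\end{proof}

\section{Hardness for \texorpdfstring{\OXS}{OXS} Utility Functions}

We now keep the construction and change the score.

\begin{theorem}[\PSPACE-hardness for \OXS utilities]\label{thm:oxs}
For every fixed $k \geq 2$, \PromiseSPNE{k} is \PSPACE-hard, even when one agent is \OXS and all the others are additive. In particular, \PromiseSPNE{11} is \NP-hard for \OXS utilities.
\end{theorem}

An item can fill only one position, whereas a literal may be needed by many clauses. We remove this obstacle by letting the universal player select one clause to be checked.

\begin{lemma}\label{lem:distinct}
Deciding \eqref{eq:qbf} remains \PSPACE-hard for formulas with the following property: under every assignment that satisfies $\psi$, one can choose a true literal from each clause without choosing any literal twice.
\end{lemma}

\begin{proof}
Given any formula \eqref{eq:qbf}, append $\forall y_1 \cdots \forall y_m$ to the end of its prefix, and replace each clause $C_j$ by
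\[
C_j' = C_j \vee y_j \vee \overline{y}_1 \vee \cdots \vee \overline{y}_{j-1}.
\]
The literals added to $C_j$ are all false exactly when $y_j$ is the first false variable among $y_1,\ldots,y_m$. This can be arranged for any $j$. So $\forall y_1 \cdots \forall y_m \bigwedge_j C_j'$ is equivalent to $\bigwedge_j C_j$, and the truth value of the formula is unchanged.

Now take an assignment that satisfies every $C_j'$. If $y_j$ is true, choose $y_j$ from $C'_j$. If $y_j$ is false and some earlier $y_h$ is false, choose $\overline{y}_h$ for the largest such $h<j$. These literals are true and distinct. The only clause that can remain is the one belonging to the first false $y_j$. Its added literals are all false, so $C_j$ contains a true literal, and no other clause has used it.

Finally, insert unused variables into the prefix to restore the alternation in \eqref{eq:qbf}.
\end{proof}

Let $\varphi$ be as in Lemma~\ref{lem:distinct}. Define $\nu(S)$ to be the size of a maximum matching between the items of $S$ and the clauses that they serve.

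\begin{lemma}\label{lem:matching}
The function $\nu$ is a score, and $u_A=u_B+2\nu$ is \OXS.
\end{lemma}

\begin{proof}
Clearly $\nu$ is monotone, $\nu(\varnothing)=0$ and $\nu \leq m$. Property (i) is the property in Lemma~\ref{lem:distinct}. In case (ii), some clause is served by no item of $S$. Matching it to $z$ extends any matching of $S$, so $\nu(S+z)>\nu(S)=\nu(S+p)$.

For the \OXS representation, create a position for each item $e$, in which $e$ has weight $u_B(e)$. Also create a position for each clause, in which every item $e$ serving that clause has weight $u_B(e)+2$. All other weights are $0$. In any matching of $S$, an item contributes at most its value, plus $2$ if it is matched to a clause that it serves. The total is thus at most $u_B(S)+2\nu(S)$. We attain this bound by taking a maximum matching to the clauses and putting every other item in its own position.
\end{proof}

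\begin{proof}[Proof of Theorem~\ref{thm:oxs}]
Maximum matchings can be found in polynomial time, so a circuit for $u_A$ can be built in polynomial time. The case $k=2$ now follows from Lemma~\ref{lem:matching} and \eqref{eq:gap}.

For $k>2$, we add agents who do not interfere. Let $r=|M|/2$ and $L=u_A(M)+1$. Add $k-2$ additive agents, who move after $A$ and $B$ in every round, and create $r$ new items for each of them. A new agent has utility $1$ for each of her own items and $0$ for everything else. For $I\in\{A,B\}$, use the utility
\[
u_I'(S)=u_I(S \cap M)+L\,|S\cap M|.
\]
Then $u'_B$ is additive, and $u_A'=u_B'+2\nu$, where the new items serve no clause. So $u'_A$ is \OXS by the representation in Lemma~\ref{lem:matching}.

Call a pick \emph{proper} if $A$ or $B$ takes an item of $M$, or a new agent takes one of her own items. Every agent has $r$ turns and strictly prefers any outcome in which it makes $r$ proper picks to any in which it makes fewer. For $A$ and $B$, this holds because $rL>(r-1)L+u_A(M)$ and $u_B \leq u_A$.

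Fix an SPNE $\bsigma$. We show by backward induction that $\bsigma$ prescribes a proper pick in every state reached by proper picks alone. In such a state, the mover has a proper pick available, since there are $2r$ items for $A$ and $B$ and $r$ for each new agent. By the induction hypothesis, making that pick and then following $\bsigma$ gives the mover $r$ proper picks. An improper pick gives it at most $r-1$, which is strictly worse.

Consequently, all picks are proper under $\bsigma$, and also when $W$ instead plays the deviation of Lemma~\ref{lem:winner} on the items of $M$. In both plays, $A$ and $B$ take the items of $M$ alternately, and their final utilities are the original ones plus $rL$. The proof of Lemma~\ref{lem:winner} uses only two facts about $\bsigma$: that $W$ cannot gain by this deviation, and that $A$'s last pick is optimal. Counting only the turns of $A$ and $B$, it therefore gives $u_W'(\bsigma) \geq T_W+rL$. Together with \eqref{eq:targets}, this shows that \eqref{eq:gap} holds for $u_A'$ with threshold $T_A+rL$.
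\end{proof}

\section{Conclusion}

Both hardness theorems of \citet{goldberg2026} follow from one greedy deviation in a game where the two agents have almost the same utility. The argument also shows that a single \OXS agent suffices for \PSPACE-hardness, using only polynomially bounded integer weights. The classification is tight, since depth-first backward induction finds the outcome of an SPNE in polynomial space.

The \OXS instances of \citet{goldberg2026} have a feature that their theorem does not require and that ours lack: for each agent, an item is useful in at most one position. It would be interesting to know whether two agents of that restricted kind already make the problem hard. The case of a fixed number of at least three additive agents also remains open.

\end{document}
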